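\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gr}{\mathfrak r}
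\newcommand{\Nm}{\mathrm N}
\newcommand{\cyc}{\mathbf N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Symb}{\mathrm{Symb}}
\newcommand{\PSymb}{\mathrm{PSymb}}
\newcommand{\Meas}{\mathrm{Meas}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{The $p$-adic $L$-functions of critical Hilbert Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To the critical refinement of an Eisenstein series over a totally real field $F$ we attach an eigenclass in compactly supported overconvergent cohomology. Its $p$-adic $L$-function is the product of two Deligne--Ribet $p$-adic $L$-functions and $[F:\Q]$ logarithmic factors. When $F\neq\Q$, the class has zero image in classical cohomology.
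\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs and computes $p$-adic $L$-functions for Eisenstein series of critical slope over a totally real field. We begin with the setting in which the question arises.

Let $F$ be totally real of degree $n$, let $p$ be a prime, and let $k\ge0$. Let $Y$ be a Hilbert modular variety with Iwahori level at $p$, and let $D_k$ be the module of locally analytic distributions of parallel weight $k$ on $\OO_p=\OO_F\otimes\Z_p$. Every class $\Phi\in H^n_c(Y,D_k)$ has a $p$-adic $L$-function $L_p(\Phi,\chi)$, obtained by integrating $\Phi$ from the cusp $0$ to the cusp $\infty$. The $p$-adic $L$-function of a refined Hilbert cusp form is defined by applying this to a class with the eigenvalues of the form. This was done for small slope by Barrera \cite{Ba}, and for many critical refinements by Bergdall and Hansen \cite{BH}, who extend work of Bella\"iche \cite{Be} over $\Q$.

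An Eisenstein series has a refinement that is critical at every prime above $p$, often called its \emph{evil} refinement. For $F=\Q$, Bella\"iche and Dasgupta \cite{BD} computed the corresponding $L$-function, proving a conjecture of Stevens. For $F\ne\Q$ the construction of \cite{BH}, which concerns cusp forms, does not supply a class. One has first to find an eigenclass with a non-zero $L$-function, and then to compute that function, which interpolation does not determine.

\bigskip

We need some notation. Let $\A$ be the ring of finite adeles of $F$, let $F^+$ be the group of totally positive elements, and let $\Nm$ denote the norm. A \emph{Hecke character} is a continuous character of $\A^\times/F^+$, and its \emph{sign} is its restriction to $F^\times$. The cyclotomic character
\[ \cyc(x)=|x|^{-1}\Nm(x_p)^{-1} \]
has sign $\sgn\circ\Nm$, and $\cyc(\gl)=\Nm\gl$ for $\gl\nmid p$. Let $\cW$ be the rigid space of $p$-adic Hecke characters unramified outside $p$. We fix embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$.

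Let $\theta$ be a Hecke character of finite order and of conductor prime to $p$. By Deligne and Ribet \cite{DR}, there is a meromorphic function $\chi\mapsto\cL(\theta\chi)$ on $\cW$ such that
\[ \cL(\theta\chi\cyc^j)=L^{(p)}(\theta\chi,-j)\qquad(\chi\text{ of finite order},\ j\ge0), \]
where $L^{(p)}$ lacks the Euler factors above $p$. For each prime $\gc\nmid p$ at which $\theta$ is unramified, $(1-\Nm\gc\,\theta\chi(\gc))\cL(\theta\chi)$ is the Mellin transform of a bounded measure. The function $\cL(\theta\chi)$ is non-zero exactly on the components where $\theta\chi$ has sign $\sgn\circ\Nm$.

Let $\Sigma$ be the set of embeddings $F\to\overline\Q_p$. Near $1\in\OO_p^\times$, a character $\chi\in\cW$ has the form $\prod_\sigma\sigma(z)^{w_\sigma}$. We put
\[ \log^{[k+1]}(\chi)=\prod_{\sigma\in\Sigma}w_\sigma(w_\sigma-1)\cdots(w_\sigma-k). \]

Now let $\psi$ and $\tau$ be Hecke characters of finite order, with conductors $\gq$ and $\gr$ prime to $p$, such that $\psi\tau$ has sign $(\sgn\circ\Nm)^k$. Put $\gn=\gq\gr$. The evil Eisenstein series of weight $k+2$ attached to $(\psi,\tau)$ has the eigenvalues
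\begin{equation}\label{e:eigen}
T_\gl=\psi(\gl)+\tau(\gl)\Nm\gl^{k+1},\qquad S_\gl=\psi\tau(\gl)\Nm\gl^k,\qquad U_\gp=\tau(\gp)\Nm\gp^{k+1}
\end{equation}
for $\gp\mid p$ and $\gl$ prime to $p$ and to the level. We call the case $k=0$, $\psi=\tau$ \emph{exceptional}, and all other cases \emph{normal}.

\begin{theorem}\label{t:main}
In the normal case there is a class $\Phi\in H^n_c(Y,D_k)$ of tame level $K_1(\gn)$, with the eigenvalues \eqref{e:eigen} and the sign of $\psi$, such that
\begin{equation}\label{e:normal}
L_p(\Phi,\chi)=\chi(\gr)\,\log^{[k+1]}(\chi)\;\cL(\psi\chi\cyc^{-1})\;\cL(\tau^{-1}\chi^{-1}\cyc^{-k-1})
\end{equation}
on $\cW$. In the exceptional case, for each prime $\ga\nmid\gn p$ there is such a class of tame level $K_1(\gn\ga)$, and the right side of \eqref{e:normal} is multiplied by $1-\psi\chi(\ga)$.

In both cases, if $F\neq\Q$, then $\Phi$ restricts to zero in $H^n_c(Y,V_k)$, where $V_k$ is dual to the polynomials of degree at most $k$ in each $\sigma(z)$.
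\end{theorem}

There is no hypothesis on the ramification or splitting of $p$, on the class number of $F$, or on Leopoldt's conjecture. The right side of \eqref{e:normal} is non-zero on every component of $\cW$ that has the sign of $\psi$. So $\Phi\ne0$ whenever there is such a component, for instance when $\psi$ is totally even or totally odd.

\begin{remark}
For $F=\Q$, these are the formulas of \cite{BD}. Steele \cite{St} gave a second proof of them using the Shintani modular symbol. Polo and Rivero \cite{PR} prove a factorization at irregular Eisenstein points of weight one, also over $\Q$. We know of no earlier formula of this kind for a totally real field other than $\Q$.
\end{remark}

\begin{remark}
The last assertion of the theorem is a real difference from the case of $\Q$. There, in the normal case, the symbol has a non-zero classical image exactly when a certain Kubota--Leopoldt value at $k+1$ is non-zero, and this is conjectured always to hold \cite[\S1]{BD}. The difference is visible in \eqref{e:normal}. On a cyclotomic line $\chi=\chi_0\langle\cyc\rangle^{-s}$, with $\chi_0$ of finite order, the logarithmic factor is $\bigl(s(s-1)\cdots(s-k)\bigr)^n$. For $n\ge2$ a simple pole of $\cL$ cannot cancel any of its zeros.
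\end{remark}

\begin{remark}
One part of the theory over $\Q$ is not extended here. Under a mild hypothesis, the eigenspace of given sign is a line when $F=\Q$ \cite{Be}. We do not prove this for $F\ne\Q$. The theorem concerns the class that we construct, and says nothing about other eigenclasses, if there are any.
\end{remark}

Here is an outline of the proof. We obtain $\Phi$ by applying a differential operator $\Theta$ to an ordinary Eisenstein class of weight $-k-2$. We compute its $L$-function using \emph{partial modular symbols}, which are compactly supported near some cusps only. This method is that of \cite{BD}, and partial modular symbols are due to Dasgupta and Darmon \cite{DD}.

In \cite{BD} the partial symbol is compared with a full one by means of the smoothness of the eigencurve. We use two vanishing theorems at the boundary instead. The first (Proposition~\ref{p:inj}) shows that an $L$-function depends only on the class without supports. The second (Theorem~\ref{t:boundary}) shows that, for the sign of $\psi$, the eigenvalues \eqref{e:eigen} disappear from the boundary once a single partial derivative in $\Theta$ has been applied. This yields a compactly supported eigenclass. When $n\geq2$ another derivative remains, and it kills the classical image.

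The Eisenstein class is the topological polylogarithm of Beilinson, Kings and Levin \cite{BKL}, integrated over the units as in the work of Graf \cite{Gr}. In Section~\ref{s:eis} we promote it to a partial modular symbol. A K\"unneth argument shows that its value between $0$ and $\infty$ is a product of two classes for $\GL_1$, and these give the two Deligne--Ribet functions.

\section{Partial modular symbols}

\subsection{Modules of distributions}

Let $L$ be a finite extension of $\Q_p$ containing the conjugates of $F$ and the values of $\psi$ and $\tau$. We enlarge it when we evaluate at a point of $\cW$. Put
\[ \omega=\psi\tau\cyc^k,\qquad \xi=\tau\cyc^{k+1},\qquad \varepsilon=\psi|_{F^\times}. \]
The character $\omega$ is trivial on $F^\times$.

Let $\Delta$ be the monoid of matrices $\gamma=\mat{a&b\\c&d}\in M_2(\OO_p)\cap\GL_2(F_p)$ such that $d\in\OO_p^\times$ and every $\gp\mid p$ divides $c$. Its unit group is the Iwahori subgroup $I$. Let $\cA$ be the space of locally $\Q_p$-analytic functions $\OO_p\to L$. For $S\subset\Sigma$ and $h\in\cA$, set
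\[ (h|_S\gamma)(z)=\Nm(cz+d)^k\prod_{\sigma\in S}\sigma\Bigl(\frac{\det\gamma}{(cz+d)^2}\Bigr)^{k+1}h\Bigl(\frac{az+b}{cz+d}\Bigr). \]
Let $D^S$ be the continuous dual of $\cA$, with $(\gamma\mu)(h)=\mu(h|_S\gamma)$. Thus $D^\emptyset=D_k$, and $D^\Sigma$ is a twist of $D_{-k-2}$.

Write $\partial_\sigma$ for differentiation with respect to $\sigma(z)$. By Bol's identity, for $S'\subset S$ the transpose of $\prod_{\sigma\in S\setminus S'}\partial_\sigma^{k+1}$ is a $\Delta$-equivariant map
\[ \Theta:D^S\longrightarrow D^{S'}. \]
Below, $D$ denotes one of the $D^S$, and $D^\times$ is its quotient obtained by restricting distributions to $\OO_p^\times$. The lower triangular elements of $I$ act on $D^\times$.

\subsection{Modular symbols and Hecke operators}

We use group cohomology, in the manner of \cite{Sp}. Let $G=\GL_2(F)$, with centre $Z$, diagonal torus $T$, and upper and lower Borel subgroups $B=TN$ and $B^-=TN^-$. A bar denotes the quotient by $Z$. Levels are groups $K=K^pI$, where $K^p$ is open in
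\[ K_1(\gn)=\{\mat{a&b\\c&d}\in\GL_2(\widehat\OO_F^{\,p}) : c\equiv d-1\equiv0 \bmod\gn\}. \]
Let $\cM=\cM_K(D)$ be the space of maps $f:\GL_2(\A)\to D$ with $f(gu)=u_p^{-1}f(g)$ for $u\in K$. We let $G$ act by
\[ (\gamma f)(g)=\varepsilon(\det\gamma)f(\gamma^{-1}g). \]
A double coset $KgK=\coprod g_iK$ with $g_p\in\Delta$ sends $f$ to $x\mapsto\sum_i g_{i,p}f(xg_i)$. The operators $T_\gl$ and $U_\gp$ come from $\diag(\varpi,1)$, with $\varpi$ a uniformizer at the prime in question, and $S_\gl$ comes from $\diag(\varpi,\varpi)$. They commute with each other and with $G$. Let $\cM^\omega\subset\cM^Z$ be the subspace on which translation by $Z(\A)$ acts through $\omega$.

Let $\Div$ be the group of divisors on $\mathbb P^1(F)$ and $\Div^0$ the subgroup of degree zero. Define
\[ \Symb_K(D)=H^{n-1}(\bar G,\Hom(\Div^0,\cM^\omega)),\qquad H_K(D)=H^n(\bar G,\cM^\omega). \]
The Borel--Serre bordification of the symmetric space is contractible, and so are its boundary components, which are indexed by $\mathbb P^1(F)$. Hence these two groups are the parts of $H^n_c(Y,D)$ and $H^n(Y,D)$ of sign $\varepsilon$ and central character $\omega$. The map between them comes from the exact sequence
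\begin{equation}\label{e:les}
0\to\cM^\omega\to\Hom(\Div,\cM^\omega)=\Coind_{\bar B}^{\bar G}\cM^\omega\to\Hom(\Div^0,\cM^\omega)\to0 .
\end{equation}
We drop the index $K$ for the direct limit over $K^p$. On this limit $\GL_2(\A^p)$ acts by right translation, written $R$.

\subsection{Integration over the units}

Extend a basis of $\Hom(\OO_F^\times,L)$ to homomorphisms on $F^\times$. Their cup products span an exterior algebra $\Lambda\subset H^*(F^\times,L)$. Let $\kappa$ be the generator of $\Lambda^{n-1}$ that takes the value $1$ on a fixed fundamental class $[U^+]$ of $U^+=\OO_F^\times\cap F^+$. We also view $\Lambda$ in $H^*(G,L)$, through the determinant.

\begin{lemma}\label{l:centre}
Let $Z\subset H\subset G$. Let $X$ be a bounded complex of $L[H]$-modules, each of which is coinduced, as a $Z$-module, from a trivial module for $Z\cap K$. Then cup product is an isomorphism
\[ H^*(\bar H,X^Z)\otimes\Lambda\longrightarrow H^*(H,X). \]
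\end{lemma}

\begin{proof}
By the five lemma we may assume that $X$ is a module. The group $Z\cap K$ has finite index in $\OO_F^\times$, so Shapiro's lemma gives $H^*(Z,X)=X^Z\otimes\Lambda$. Since $\Lambda$ consists of classes on $H$, the Leray--Hirsch argument applies to the Hochschild--Serre spectral sequence.
\end{proof}

An element $u\in Z\cap K$ acts on $\cM$ by $\Nm(u)^k$, which is $1$ by the condition on the sign of $\psi\tau$. So the lemma applies to $\cM$, and to the similar modules below. Moreover $Z(\A)$ acts on $\cM^Z$ through $\omega$ times an action of a finite group. Taking the coefficient of $\kappa$ and projecting to the $\omega$-part gives
\[ \tr:H^{i+n-1}(H,X)\longrightarrow H^i(\bar H,X^\omega). \]
This map is natural in $X$ and $H$. In particular it commutes with Hecke operators, with $\Theta$, and with change of level.

\subsection{Partial modular symbols and their $L$-functions}

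Define $\cM_\infty$, $\cM_0$ and $\cM_T$ like $\cM$, using respectively maps
\[ B(\A)\to D,\qquad B^-(\A)\to D^\times,\qquad T(\A)\to D^\times, \]
equivariant under the intersection of $K$ with the source. They are modules for $B$, $B^-$ and $T$. Restriction of functions defines a complex of $G$-modules in degrees $0$ and $1$,
\[ \cP=\bigl[\cM\longrightarrow\Coind_B^G\cM_\infty\oplus\Coind_{B^-}^G\cM_0\bigr]. \]

\begin{definition}
The space of \emph{partial modular symbols} is $\PSymb_K(D)=H^n(\bar G,\cP^\omega)$.
\end{definition}

Evaluation at $\infty$ and at $0$ maps $[\cM\to\Hom(\Div,\cM)]$ to $\cP$. So the map from $\Symb(D)$ to $H(D)$ factors through $\PSymb(D)$.

\begin{lemma}\label{l:koszul}
Let $\Gamma\simeq\Z^n$ be a subgroup of $\OO_p$ with open closure $\overline\Gamma$, acting by translation on the space $D(\overline\Gamma)$ of locally analytic distributions. Then $H^i(\Gamma,D(\overline\Gamma))=0$ for $i\ne n$, and the total mass gives an isomorphism $H^n(\Gamma,D(\overline\Gamma))\simeq H^n(\Gamma,L)$.
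\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be a basis of $\Gamma$. The Amice transform identifies $D(\overline\Gamma)$ with the ring of functions on the open unit polydisc with coordinates $\gamma_i-1$. These form a regular sequence with quotient $L$, and their Koszul complex computes the cohomology.
\end{proof}

\begin{prop}\label{p:inj}
The map $\PSymb_K(D)\to H_K(D)$ is injective.
\end{prop}

\begin{proof}
It suffices to show that $H^{n-1}(\bar B,\cM_\infty^\omega)$ and $H^{n-1}(\bar B^-,\cM_0^\omega)$ vanish. As an $N$-module, $\cM_\infty$ is a product of modules coinduced from lattices, which act on $D$ by translations of $z$. The same is true of the $N^-$-module $\cM_0$. Indeed, after multiplying functions by a suitable monomial in the $\sigma(z)$, the matrix $\mat{1&0\\c&1}$ acts on functions on $\OO_p^\times$ by the translation $1/z\mapsto1/z+c$.

Lemma~\ref{l:koszul} therefore gives $H^i(N,\cM_\infty)=H^i(N^-,\cM_0)=0$ for $i<n$. The same vanishing follows for $B$ and $B^-$, and then for $\bar B$ and $\bar B^-$ by Lemma~\ref{l:centre}.
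\end{proof}

The difference of the two restrictions to $T(\A)$ is a $T$-equivariant map $\cP\to\cM_T[-1]$. It sends $\Phi\in\PSymb(D)$ to a class $\Phi_{0,\infty}\in H^{n-1}(\bar T,\cM_T^\omega)$. For a full symbol this is evaluation at $\{\infty\}-\{0\}$.

Now take $D=D_k$. For $\chi\in\cW(L)$, $f\in\cM_T$ and $t=\diag(a_1,a_2)\in T(\A)$, put
\[ P_\chi f(t)=\chi(a_1/a_2)\,\omega(a_2)^{-1}f(t)\bigl(\chi|_{\OO_p^\times}\bigr). \]
This function is right invariant under $K\cap T(\A)$, and $P_\chi$ is equivariant for $F^+\times F^+\subset T$.

Let $W\subset\A^\times$ be a compact open subgroup. By Shapiro's lemma, each $y\in H^{n-1}(F^+,\mathrm{Maps}(\A^\times/W,L))$ is uniquely of the form $x\cup\kappa$, with $x$ a function on the finite group $\A^\times/F^+W$. We write $\int y$ for the mean of $x$. It does not change when $W$ shrinks.

\begin{definition}
The \emph{$p$-adic $L$-function} of a partial or full symbol $\Phi$ with values in $D_k$ is
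\[ L_p(\Phi,\chi)=\int\iota^*P_\chi\Phi_{0,\infty},\qquad\iota(a)=\diag(a,1). \]
\end{definition}

Up to normalization, this is the period map of \cite{Ba,BH}. Evaluating on a fundamental cycle of $F^+\cap W$ writes it as a finite sum $\sum_i\chi(a_i)\mu_i(\chi)$ with $\mu_i\in D_k^\times$, so it is analytic on $\cW$. For $t=\diag(t_1,t_2)\in T(\A^p)$ we have
\begin{equation}\label{e:translate}
L_p(R(t)\Phi,\chi)=\chi(t_2/t_1)\,\omega(t_2)\,L_p(\Phi,\chi).
\end{equation}
By Proposition~\ref{p:inj}, $L_p(\Phi,\chi)$ depends only on the image of $\Phi$ in $H(D_k)$.

\section{Overconvergent boundary cohomology}

Fix $K$. For $\gp\mid p$, and for the primes $\gl\nmid p$ at which $K$ is maximal, put
\[ t_\gp=U_\gp-\tau(\gp)\Nm\gp^{k+1},\qquad t_\gl=T_\gl-\xi(\gl)-\Nm\gl\,\xi(\gl)^{-1}S_\gl . \]
A vector with central character $\omega$ is killed by these operators exactly when it has the eigenvalues \eqref{e:eigen}. For a finite family $\mathbf t$ of them, let $\Kos(\mathbf t,\cM)$ be the Koszul complex, starting with $\cM$ in degree $0$.

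\begin{theorem}\label{t:boundary}
If $S\ne\Sigma$, there is a finite family $\mathbf t$ such that
\[ H^*\bigl(\bar B,\Kos(\mathbf t,\cM_K(D^S)^\omega)\bigr)=0. \]
\end{theorem}

\begin{proof}
Call a $B$-module $X$ with Hecke action \emph{negligible} if the $\omega$-part of $H^*(B,\Kos(\mathbf t,X))$ vanishes for all sufficiently large $\mathbf t$. By Lemma~\ref{l:centre} it is enough to show that $\cM$ is negligible. Extensions of negligible modules are negligible. Koszul cohomology is killed by the ideal $(\mathbf t)$, so $X$ is negligible in each of the following cases:
\begin{itemize}
\item[(a)] an element of this ideal acts bijectively on $H^*(B,X)$;
\item[(b)] $H^*(B,X)$ is finite-dimensional and the eigenvalues \eqref{e:eigen} do not occur in it.
\end{itemize}

\emph{Step 1: Bruhat cells.} For a set $J$ of primes above $p$, let $w_J\in\GL_2(F_p)$ be $\mat{0&1\\1&0}$ at the primes in $J$ and $1$ elsewhere. Then $\GL_2(F_p)=\coprod_JB(F_p)w_JI$.

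The operator $U_\gp$ is given by the matrices $\mat{\varpi&b\\0&1}$, where $b$ runs over representatives modulo $\gp$, including $0$. If $\gp\notin J$, right multiplication by these matrices preserves $B(F_p)w_J$. If $\gp\in J$, the matrix with $b=0$ preserves it, and the others move it into the cell of $J\setminus\{\gp\}$. So $\cM$ has a Hecke-stable filtration whose graded pieces are the spaces $X_J(D)$ of equivariant functions on $B(F_p)w_J\times\GL_2(\A^p)$. On $X_J(D)$ with $\gp\in J$, only the term $b=0$ of $U_\gp$ remains.

Let $\Delta_J=\Delta\cap w_J^{-1}B(F_p)w_J$. Its elements are lower triangular at the primes in $J$ and upper triangular elsewhere. The module $X_J(D)$, with its Hecke action, is an exact functor of the $\Delta_J$-module $D$.

\emph{Step 2: reduction to characters.} Write $z=(z',z'')$, where $z'$ collects the primes in $J$, and fix $j>n(k+1)$. Let $\cA_1\subset\cA$ consist of the functions vanishing to order $j$ along $z'=0$. Let $\cA_2\subset\cA/\cA_1$ consist of the jets that are polynomial of degree less than $j$ in $z''$, and put $\cA_3=(\cA/\cA_1)/\cA_2$. These are $\Delta_J$-modules, and Taylor expansion splits the filtration topologically. So $D$ has a filtration with pieces $\cA_i^\vee$.

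Consider $U_p=[K\diag(p,1)K]$, with the matrix placed at $p$. It is a monomial in the $U_\gp$, and its eigenvalue $\beta$ in \eqref{e:eigen} has valuation $n(k+1)$. We claim that $U_p-\beta$ is bijective on $H^*(B,X_J(\cA_i^\vee))$ for $i=1,3$.

Let $\Delta_J(m)$ be the set of elements of $\Delta_J$ with upper left entry in $p^m\OO_p^\times$. Such an element maps $\OO_p$ into a coset of $p^m\OO_p$ centred at a point with $z'=0$. Give the functions that are analytic on cosets of $p^r\OO_p$ their usual Banach norm. Expanding at that point shows that, on the corresponding Banach subspaces of $\cA_1$ and $\cA_3$, the elements of $\Delta_J(m)$ have norm at most $C_r|p|^{jm}$.

The set $B\backslash\GL_2(\A)/K$ is finite and the stabilizers are polycyclic. Choose free resolutions of finite type for them. As in \cite[\S4]{Ur}, the cohomology is then computed by a complex whose terms are finite sums of copies of $\cA_i^\vee$, and $U_p$ lifts to a chain map $\widetilde U$ whose matrix entries are integral combinations of elements of $\Delta_J(1)$. Since $\Delta_J(1)^m\subset\Delta_J(m)$, the series $\sum_m\beta^{-m}\widetilde U^m$ converges on the dual of each Banach subspace, compatibly with $r$. This proves the claim. By (a), the modules $X_J(\cA_1^\vee)$ and $X_J(\cA_3^\vee)$ are negligible.

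The space $\cA_2$ is a finite-dimensional algebraic representation of a Borel subgroup. So $\cA_2^\vee$ is a successive extension of algebraic characters.

\emph{Step 3: eigenvalues for a character.} This step is the classical computation of boundary cohomology \cite{Ha}. Let $\nu$ be an algebraic character, viewed on $B$ by conjugating by $w_J$. Multiplying $f(bw_J,g^p)$ by $\nu(b)$ identifies $X_J(\nu)$ with $C\otimes\nu$, where $C=X_J(L)$ and the Hecke operators act on $C$ alone. The stabilizers in $N$ are lattices, so
\[ H^i(N,C\otimes\nu)=C^N\otimes\nu\otimes{\textstyle\bigwedge^i}\Hom(F,L). \]
This is a sum of $T$-modules $C^N\otimes\mu$, with $\mu=(\mu_1,\mu_2)$ an algebraic character.

The functions in $C^N$ are left invariant under $N(\A)$, so $T(\A)$ acts on them by $f(g)\mapsto f(tg)$. The space $H^*(T,C^N\otimes\mu)$ is finite-dimensional. Since $T$ acts trivially on its own cohomology, the characters $(\lambda_1,\lambda_2)$ of $T(\A)$ that occur in it are smooth and satisfy
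\begin{equation}\label{e:lambda}
\lambda_i(a)=\mu_i(a)\varepsilon(a)\qquad(a\in F^\times).
\end{equation}
The corresponding eigenvalues are $T_\gl=\Nm\gl\,\lambda_1(\gl)+\lambda_2(\gl)$, $S_\gl=\lambda_1\lambda_2(\gl)$, and
\[ U_\gp=\lambda_2(\gp)\ \text{ if }\gp\in J,\qquad U_\gp=\Nm\gp\,\lambda_1(\gp)\ \text{ if }\gp\notin J. \]
As $F$ is totally real, each $\lambda_i$ is a character of finite order times an integral power of $|\cdot|$. Hence, if $T_\gl$ and $S_\gl$ are as in \eqref{e:eigen}, then
\begin{equation}\label{e:two}
(\lambda_1,\lambda_2)=(\psi|\cdot|,\ \tau|\cdot|^{-k-1})\quad\text{or}\quad(\lambda_1,\lambda_2)=(\tau|\cdot|^{-k},\ \psi).
\end{equation}

\emph{Step 4: the case $J\ne\emptyset$.} Suppose that \eqref{e:eigen} occurs for some $\nu$. The eigenvalue of $U_\gp$ for $\gp\in J$ forces the first alternative in \eqref{e:two}. Then \eqref{e:lambda} reads
\[ \tau(a)|\Nm a|^{k+1}=\mu_2(a)\varepsilon(a). \]
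Taking $a\in F^+$ gives $\mu_2=\Nm^{k+1}$. Hence $\varepsilon(a)=\tau(a)\,\sgn(\Nm a)^{k+1}$ for all $a$. But $\varepsilon(a)=\psi(a)=\tau(a)\,\sgn(\Nm a)^k$, a contradiction. By (b) and Step 2, $X_J(D)$ is negligible.

\emph{Step 5: the case $J=\emptyset$.} Here we do not filter $D^S$. The stabilizers in $N$ act by groups of translations that are dense in $\OO_p$. By Lemma~\ref{l:koszul}, $H^*(N,X_\emptyset(D^S))$ is concentrated in degree $n$. There it equals $H^n(N,X_\emptyset(\nu))$, where
\[ \nu\mat{a&b\\0&d}=\Nm(d)^k\prod_{\sigma\in S}\sigma(a/d)^{k+1} \]
gives the action on the total mass. So Step 3 applies, with $\mu_1=\Nm^{-1}\prod_{\sigma\in S}\sigma^{k+1}$. If \eqref{e:eigen} occurs, the eigenvalue of $U_\gp$ forces the second alternative in \eqref{e:two}, and so $\mu_1=\Nm^k$. This means that $S=\Sigma$, which is excluded. By (b), $X_\emptyset(D^S)$ is negligible.
\end{proof}

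\begin{cor}\label{c:lift}
Let $S\ne\Sigma$, and let $\rho:X\to\cM_K(D^S)$ be a map of $G$-modules whose image is killed by all $t_\gp$ and $t_\gl$. For every $x\in H^{2n-1}(G,X)$, the class $\tr\,\rho(x)\in H_K(D^S)$ lifts to an element of $\Symb_K(D^S)$ with the eigenvalues \eqref{e:eigen}.
\end{cor}

\begin{proof}
Take $\mathbf t$ as in the theorem. Then $\rho$ is a chain map $X\to\Kos(\mathbf t,\cM)$, so $x$ gives a class $y\in H^n(\bar G,\Kos(\mathbf t,\cM^\omega))$. Every $t_\gp$ and $t_\gl$ kills $y$, whether or not it belongs to $\mathbf t$. By \eqref{e:les} and the theorem, the connecting map
\[ H^{n-1}\bigl(\bar G,\Hom(\Div^0,\Kos(\mathbf t,\cM^\omega))\bigr)\longrightarrow H^n(\bar G,\Kos(\mathbf t,\cM^\omega)) \]
is a Hecke-equivariant isomorphism. Take the preimage of $y$ and project the Koszul complex onto its term of degree $0$.
\end{proof}

\section{Eisenstein classes and their partial modular symbols}\label{s:eis}

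\subsection{The Eisenstein class of a vector space}

We present the construction of \cite{BKL} in terms of chains, and for all lattices at once. Let $V$ be a $\Q$-vector space of dimension $r$. Write $V_\R$, $V_p$ and $V^p$ for its real, $p$-adic and prime-to-$p$ finite adelic points.

Let $W\subset V^p$ be a compact open subgroup. Consider the finitely additive maps $m$, from compact open subsets of $V_p$ to locally finite singular chains on $V_\R$ with coefficients in $\OO_L$, such that
\[ m(\Omega+v)\ \text{ is the translate of }\ m(\Omega)\ \text{ by }v,\qquad\text{for all }v\in V\cap W. \]
Each $m(\Omega)$ is periodic, so it may be viewed as a chain on a torus. For $0$-chains we require that its degree there be zero. Let $\cC(V)$ be the union of these complexes over all $W$, tensored with $L$. The group $\GL(V)$ acts on it.

\begin{lemma}\label{l:acyclic}
The complex $\cC(V)$ is acyclic.
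\end{lemma}

\begin{proof}
Fix $W$ and a lattice $\Gamma_p\subset V_p$, and put $\Gamma=V\cap W\cap\Gamma_p$. Since $V\cap W$ is dense in $V_p$, to give $m$ is to give the chains $m(p^j\Gamma_p)$ on the tori $V_\R/p^j\Gamma$, compatibly with push-forward. So the complex for $W$ is the inverse limit of the reduced chain complexes of these tori, and the transition maps are surjective. The homology groups are $\bigwedge^i(p^j\Gamma)\otimes\OO_L$ for $i\ge1$. Their inverse limit is zero, and $\lim^1$ vanishes because they are compact.
\end{proof}

Let $\cK(V)\subset\cC(V)$ consist of those $m$ for which every $m(\Omega)$ avoids $0$. The quotient $\cC(V)/\cK(V)$ maps to
\[ \Hom\bigl(C_c^\infty(V_p,\Z),\,C_\bullet(V_\R,V_\R\setminus0;\OO_L)\bigr)\otimes L. \]
As $C_c^\infty(V_p,\Z)$ is free, this complex has homology in degree $r$ only. That homology is the space $\Meas(V)$ of bounded measures on $V_p$, where we twist the action of $\GL(V)$ by the sign of the determinant.

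Let $\cS(V)$ be the space of Schwartz functions $\varphi:V^p\to L$ with $\varphi(0)=0$ and $\int\varphi=0$. Sending $\varphi$ to
\[ \Omega\longmapsto\sum_{v\in V\cap\Omega}\varphi(v)[v] \]
embeds $\cS(V)$ in the $0$-chains of $\cK(V)$. In the derived category of $\GL(V)$-modules we obtain
\begin{equation}\label{e:eis}
\cS(V)\longrightarrow\cK(V)\simeq(\cC(V)/\cK(V))[-1]\longrightarrow\Meas(V)[r-1].
\end{equation}
This is a class $\Eis_V\in H^{r-1}(\GL(V),\Hom(\cS(V),\Meas(V)))$. For $e\in\Hom(\cS(V),\Meas(V))$ and $h\in C_c(V_p,L)$, we write $\langle e,\varphi\otimes h\rangle=\int h\,de(\varphi)$.

Under Poincar\'e duality on the tori $V_\R/p^j\Gamma$, the equivariant null-homotopy of $\varphi$ given by Lemma~\ref{l:acyclic} is the polylogarithm of \cite{BKL} with residue $\varphi$, and $\Eis_V$ is its pull-back to the origin. We use its evaluation for $V=F$, which is due to Sczech \cite{Sc} and Nori \cite{No} and is proved for these integral classes in \cite{BKL}. Only the case of weight zero is needed.

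\begin{theorem}[Sczech, Nori, Beilinson--Kings--Levin]\label{t:zeta}
Let $\varphi\in\cS(F)$ and $h\in C_c^\infty(F_p)$ have algebraic values, and suppose that $\phi=\varphi\otimes h$ is invariant under $U^+$. Then $\langle\Eis_F,\phi\rangle\in H^{n-1}(U^+,L)$ takes on $[U^+]$ the value
\[ \pm\sum_{x\in F^+/U^+}\phi(x)\Nm(x)^{-s}\Big|_{s=0}, \]
with a sign that depends only on the choice of orientations.
\end{theorem}

\subsection{Trivializations at $0$ and $\infty$}

Now let $V=F^2$, the space of columns $(x,y)$, and write $\cS$, $\cC$, $\cK$ for $\cS(F^2)$, $\cC(F^2)$, $\cK(F^2)$. Let
\[ \cS_\infty=\Bigl\{\varphi:\ \varphi(x,0)=0\text{ for all }x,\quad\int\varphi(x,y)\,dx=0\text{ for all }y\Bigr\}\subset\cS. \]
It is stable under $B(\A^p)$.

Let $\cB_\infty\subset\cC$ consist of those $m$ with the following property. There is a compact set $Q\subset\A^p\setminus\{0\}$ such that, for every $\Omega$, each simplex of $m(\Omega)$ lies in a fibre $F_\R\times\{y\}$, where $y\in F$, $y^p\in Q$, and $y_p$ lies in the second projection of $\Omega$. For $0$-chains we also require degree zero on each fibre. Then $\cB_\infty$ is a $B$-stable subcomplex, and $\cS_\infty\subset\cB_\infty\subset\cK$.

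\begin{lemma}
The complex $\cB_\infty$ is acyclic.
\end{lemma}

\begin{proof}
We may fix $W=W_1\times W_2$ and a $W_2$-stable set $Q$, and take $\Gamma_p=\OO_p^2$. For every $j$, the permitted fibres of $V_\R/p^j\Gamma$ are indexed by the same finite set $Q/W_2$. The complex is therefore a finite sum of inverse limits of reduced chain complexes of tori, as in the proof of Lemma~\ref{l:acyclic}.
\end{proof}

Exchanging $x$ and $y$ gives $B^-$-stable objects $\cS_0\subset\cB_0\subset\cK$. Consider the map of mapping cones
\begin{multline*}
\cS_\bullet=\bigl[\Ind_B^G\cS_\infty\oplus\Ind_{B^-}^G\cS_0\to\cS\bigr]\\
\longrightarrow\bigl[\Ind_B^G\cB_\infty\oplus\Ind_{B^-}^G\cB_0\to\cK\bigr].
\end{multline*}
The target is quasi-isomorphic to $\cK$. Composing as in \eqref{e:eis}, we get a class
\[ \Eis^{\mathrm{par}}\in H^{2n-1}\bigl(G,\Hom(\cS_\bullet,\Meas(F^2))\bigr) \]
that lifts $\Eis_{F^2}$.

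The space $\cS(F)\otimes\cS(F)$ lies in $\cS_\infty\cap\cS_0$. So $\varphi\mapsto(\varphi,-\varphi)$ is a $T$-equivariant map $(\cS(F)\otimes\cS(F))[1]\to\cS_\bullet$.

\begin{prop}\label{p:kunneth}
The pull-back of $\Eis^{\mathrm{par}}$ under this map is the external product $\pm\Eis_F\times\Eis_F$, a class of degree $2n-2$ for $T=F^\times\times F^\times$.
\end{prop}

\begin{proof}
Use a prime for the objects attached to $V=F$. A commutative square of complexes $X\to A_1,A_2\to X'$, with $A_1$ and $A_2$ acyclic, defines a morphism
\[ X[1]\to[A_1\oplus A_2\to X']\simeq X', \]
and this morphism is natural in the square. The pull-back in question comes from the square $\cS'\otimes\cS'\to\cB_\infty,\cB_0\to\cK$.

The cross product of chains is a $T$-equivariant map $\cC'\otimes\cC'\to\cC$. It sends the acyclic complexes $\cC'\otimes\cS'$ and $\cS'\otimes\cC'$ into $\cB_\infty$ and $\cB_0$. These two complexes are also contained in the acyclic complexes $\cC'\otimes\cK'$ and $\cK'\otimes\cC'$, whose sum $X'$ maps to $\cK$. By naturality, our morphism factors through the one attached to the square
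\[ \cK'\otimes\cK'\to\cC'\otimes\cK',\ \cK'\otimes\cC'\to X'. \]

Put $\mathcal Q=\cC'/\cK'$. Then $X'$ is the kernel of $\cC'\otimes\cC'\to\mathcal Q\otimes\mathcal Q$. The composite $(\cK'\otimes\cK')[2]\to X'[1]\simeq\mathcal Q\otimes\mathcal Q$ is therefore the isomorphism given by the exact sequence
\[ 0\to\cK'\otimes\cK'\to(\cC'\otimes\cK')\oplus(\cK'\otimes\cC')\to\cC'\otimes\cC'\to\mathcal Q\otimes\mathcal Q\to0. \]
Up to sign it is the tensor square of $\cK'[1]\simeq\mathcal Q$. Finally, the cross product of two local orientation classes is a local orientation class. So the induced map $\Meas(F)\otimes\Meas(F)\to\Meas(F^2)$ is the product of measures.
\end{proof}

\subsection{Specialization to weight $-k-2$}

For $h\in\cA$, define $h^\natural(x,y)=\Nm(y)^{-k-2}h(x/y)$ on $\mathbb X=\OO_p\times\OO_p^\times$, and extend it by zero to $F_p^2$. For $\gamma\in\Delta$ we have
\begin{equation}\label{e:natural}
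(h|_\Sigma\gamma)^\natural=\Nm(\det\gamma)^{k+1}\,h^\natural\circ\gamma\quad\text{on }\mathbb X.
\end{equation}
The group $\GL_2(\A)$ acts on functions on $\A^2$ by $(g\phi)(v)=\phi(g^{-1}v)$. For $\varphi\in\cS$ and $e\in\Hom(\cS,\Meas(F^2))$, put
\begin{equation}\label{e:rho}
\rho_\varphi(e)(g)(h)=\xi(\det g)\,\langle e,\,g(\varphi\otimes h^\natural)\rangle .
\end{equation}

\begin{lemma}\label{l:rho}
Suppose that $\tau(\det u)\,u\varphi=\varphi$ for all $u\in K^p$. Then $\rho_\varphi$ is a $G$-equivariant map to $\cM_K(D^\Sigma)$, and every $t_\gp$ kills its image. So does $t_\gl$, if the component of $\varphi$ at $\gl$ is a linear combination of characteristic functions of the lattices $\varpi^i\OO_\gl^2$.
\end{lemma}

\begin{proof}
Equivariance under $K$ follows from the hypothesis and \eqref{e:natural}, because $\xi=\Nm^{-k-1}$ on $\OO_p^\times$. The sign of $\xi$, multiplied by the twist $\sgn\circ\Nm$ in $\Meas(F^2)$, is $\varepsilon$. This gives equivariance under $G$.

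The sets $\mat{\varpi&b\\0&1}\mathbb X$ partition $\mathbb X$. By \eqref{e:natural}, $U_\gp$ therefore acts by $\xi(\varpi)\Nm(\varpi)^{k+1}=\tau(\gp)\Nm\gp^{k+1}$.

The characteristic functions of the $\Nm\gl+1$ maximal sublattices of $\OO_\gl^2$ add up to $1_{\OO_\gl^2}+\Nm\gl\cdot1_{\varpi\OO_\gl^2}$. Taking the factor $\xi\circ\det$ into account, this is the relation $t_\gl=0$.
\end{proof}

For $\varphi\in\cS$ define
\[ \Psi(\varphi)=\tr\,\Theta\rho_\varphi(\Eis_{F^2})\in H(D_k). \]
This is linear in $\varphi$, and \eqref{e:rho} gives
\begin{equation}\label{e:equiv}
\Psi(g\varphi)=\xi(\det g)^{-1}R(g)\Psi(\varphi)\qquad(g\in\GL_2(\A^p)).
\end{equation}
If $\varphi\in\cS_\infty\cap\cS_0$, formula \eqref{e:rho} also maps $\Hom(\cS_\infty,\Meas(F^2))$ to $\cM_\infty$ and $\Hom(\cS_0,\Meas(F^2))$ to $\cM_0$. So it defines a chain map to $\cP$, and
\[ \Psi^{\mathrm{par}}(\varphi)=\tr\,\Theta\rho_\varphi(\Eis^{\mathrm{par}})\in\PSymb(D_k) \]
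is a partial modular symbol lifting $\Psi(\varphi)$.

To express its $L$-function, let $\eta$ be a $p$-adic Hecke character, and let $\varphi\in\cS(F)$ satisfy $\varphi(ux)=\eta(u)\varphi(x)$ for all units $u$ of $\widehat\OO_F^{\,p}$. Send $e\in\Hom(\cS(F),\Meas(F))$ to the function
\[ a\longmapsto\eta(a)\bigl\langle e,\,a(\varphi\otimes\eta1_{\OO_p^\times})\bigr\rangle\quad\text{on }\A^\times/\widehat\OO_F^\times . \]
This map is $F^+$-equivariant. Let $\zeta(\varphi,\eta)$ be $\int$ of the image of $\Eis_F$.

\begin{prop}\label{p:product}
For $\chi\in\cW$ put $\eta_1=\tau\chi\cyc^{k+1}$ and $\eta_2=\psi^{-1}\chi^{-1}\cyc$. Let $\varphi_1,\varphi_2\in\cS(F)$ transform under the units of $\widehat\OO_F^{\,p}$ by $\tau$ and $\psi^{-1}$. Then
\[ L_p(\Psi^{\mathrm{par}}(\varphi_1\otimes\varphi_2),\chi)=c\,\log^{[k+1]}(\chi)\,\zeta(\varphi_1,\eta_1)\,\zeta(\varphi_2,\eta_2), \]
where $c\in\Q^\times$ does not depend on $\chi$.
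\end{prop}

\begin{proof}
On $\OO_p^\times$ we have $\prod_\sigma\partial_\sigma^{k+1}\chi=\log^{[k+1]}(\chi)\,h$, where $h=\chi\Nm^{-k-1}$. Also $h^\natural(x,y)=\eta_1(x)\eta_2(y)$ on $(\OO_p^\times)^2$, and
\[ \chi(a_1/a_2)\,\omega(a_2)^{-1}\xi(a_1a_2)=\eta_1(a_1)\eta_2(a_2). \]
So on product measures, $P_\chi\Theta\rho_{\varphi_1\otimes\varphi_2}$ is $\log^{[k+1]}(\chi)$ times the product of the two maps defining the $\zeta(\varphi_i,\eta_i)$. By Proposition~\ref{p:kunneth}, the resulting class for $F^+\times F^+$ is
\[ \pm\log^{[k+1]}(\chi)\,(x_1\cup\kappa)\times(x_2\cup\kappa), \]
where $x_i$ has mean $\zeta(\varphi_i,\eta_i)$.

To apply $\tr$ and then $\int\iota^*$ is to take the mean of the coefficient of $\kappa(a_1/a_2)\cup\kappa(a_1a_2)$. On the units this class equals $\pm2^{n-1}\kappa(a_1)\cup\kappa(a_2)$. The formula follows.
\end{proof}

\section{Proof of the main theorem in the normal case}\label{s:normal}

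\subsection{Construction of the class}

Define Schwartz functions $\varphi_1^0$ and $\varphi_2^0$ on $\A^p$ as products of local components.
\begin{itemize}
\item If $\gl^m$ exactly divides $\gr$, with $m>0$, the component of $\varphi_1^0$ is $\tau_\gl$ on $\varpi^{-m}\OO_\gl^\times$ and $0$ elsewhere.
\item If $\gl\mid\gq$, the component of $\varphi_2^0$ is $\psi_\gl^{-1}$ on $\OO_\gl^\times$ and $0$ elsewhere.
\item All other components are $1_{\OO_\gl}$.
\end{itemize}
Thus $\varphi_1^0$ is a function on $\gr^{-1}/\OO_F$, and $\varphi_2^0$ is a function on $\OO_F/\gq$. Put $\varphi^0=\varphi_1^0\otimes\varphi_2^0$. For $u=\mat{a&b\\c&d}\in\GL_2(\widehat\OO_F^{\,p})$ with $c\equiv0\bmod\gn$, it follows that $u\varphi^0=\tau(a)^{-1}\psi(d)\varphi^0$, where only the components at the primes dividing $\gn$ are used. Hence $\tau(\det u)\,u\varphi^0=\varphi^0$ for $u\in K_1(\gn)$.

The function $\varphi^0$ need not lie in $\cS$. Since we are in the normal case, we can choose a prime $\gc\nmid\gn p$, of norm $q$, with $\psi\tau^{-1}(\gc)\ne q^k$. Let $\pi$ be a uniformizer at $\gc$. Viewing it as a scalar matrix, put
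\[ \delta=(1-\pi)(1-q^2\pi). \]
Then $\delta$ sends every Schwartz function on $(\A^p)^2$ into $\cS$. For $\varphi\in\cS$, formula \eqref{e:equiv} gives $\Psi(\delta\varphi)=c_0\Psi(\varphi)$, where
\[ c_0=\bigl(1-\psi\tau^{-1}(\gc)q^{-k-2}\bigr)\bigl(1-\psi\tau^{-1}(\gc)q^{-k}\bigr)\ne0. \]
So the rule $\Psi(\varphi)=c_0^{-1}\Psi(\delta\varphi)$ extends $\Psi$ to all Schwartz functions, and \eqref{e:equiv} remains true.

Take $K^p=K_1(\gn)$. Let $S$ be empty if $F=\Q$, and let it consist of one embedding otherwise. In both cases $S\ne\Sigma$. By Lemma~\ref{l:rho}, Corollary~\ref{c:lift} applies to the map $c_0^{-1}\Theta\rho_{\delta\varphi^0}$ with values in $\cM_K(D^S)$ and to the class $\Eis_{F^2}$. It gives an eigenclass $\Phi^S\in\Symb_K(D^S)$. Put
\[ \Phi=\Theta\Phi^S\in\Symb_K(D_k). \]
Then $\Phi$ has the eigenvalues \eqref{e:eigen} and lifts $\Psi(\varphi^0)$. If $F\ne\Q$, its image in $H^n_c(Y,V_k)$ is zero, because $\partial_\sigma^{k+1}$ kills the polynomials of degree at most $k$ in $\sigma(z)$.

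\subsection{Computation of its $L$-function}

Let $\pi$ now act on functions of one variable, and put
\[ \varphi_i=(1-\pi)(1-q\pi)\varphi_i^0\in\cS(F),\qquad E(\eta)=(1-\eta(\gc)^{-1})(1-q\,\eta(\gc)^{-1}). \]
Let $h^+$ be the narrow class number of $F$.

\begin{lemma}\label{l:DR}
For all $\eta_1\in\tau\cW$ and $\eta_2\in\psi^{-1}\cW$,
\begin{align*}
h^+\zeta(\varphi_1,\eta_1)&=\pm(\eta_1\tau^{-1})(\gr)\,E(\eta_1)\,\cL(\eta_1^{-1}),\\
h^+\zeta(\varphi_2,\eta_2)&=\pm E(\eta_2)\,\cL(\eta_2^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
Both sides are Mellin transforms of bounded measures, so we may assume that $\eta_i$ has finite order. Put $\phi=\varphi_i\otimes\eta_i1_{\OO_p^\times}$, and let $a$ run over representatives of the narrow class group. By Theorem~\ref{t:zeta},
\begin{align*}
\pm h^+\zeta(\varphi_i,\eta_i)&=\sum_a\eta_i(a)\sum_{x\in F^+/U^+}\phi(a^{-1}x)\Nm(x)^{-s}\Big|_{s=0}\\
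&=\int_{\A^\times}\phi(b)\,\eta_i(b)^{-1}|b|^s\,d^\times b\ \Big|_{s=0},
\end{align*}
where $\widehat\OO_F^\times$ has volume $1$. The integral is an Euler product. The factors above $p$ are $1$. The ramified primes contribute $(\eta_1\tau^{-1})(\gr)$ for $i=1$, and $1$ for $i=2$. The other primes give $L^{(p)}(\eta_i^{-1},0)$, and the modification at $\gc$ gives $E(\eta_i)$.
\end{proof}

The function $\varphi_1\otimes\varphi_2$ is obtained from $\varphi^0$ by applying an element $\sum_tc_t\,t$ of the group ring of $T(F_\gc)$. By \eqref{e:equiv}, the symbol
\[ \Phi'=\sum_tc_t\,\xi(\det t)^{-1}R(t)\Phi \]
lifts $\Psi(\varphi_1\otimes\varphi_2)$. By Proposition~\ref{p:inj}, its image in $\PSymb(D_k)$ is $\Psi^{\mathrm{par}}(\varphi_1\otimes\varphi_2)$.

Take $\eta_1$ and $\eta_2$ as in Proposition~\ref{p:product}. By \eqref{e:translate}, the operator $\xi(\det t)^{-1}R(t)$ multiplies the value at $\chi$ of an $L$-function by $\eta_1(t_1)^{-1}\eta_2(t_2)^{-1}$. Hence $L_p(\Phi',\chi)=E(\eta_1)E(\eta_2)L_p(\Phi,\chi)$. Proposition~\ref{p:product} and Lemma~\ref{l:DR} now give
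\[ E(\eta_1)E(\eta_2)\,L_p(\Phi,\chi)=c'\,E(\eta_1)E(\eta_2)\,\chi(\gr)\log^{[k+1]}(\chi)\,\cL(\eta_1^{-1})\,\cL(\eta_2^{-1}) \]
with $c'\in\Q^\times$.

The function $\chi\mapsto\chi(\gc)$ is not constant on any component of $\cW$, as one sees by twisting by powers of $\langle\cyc\rangle$. So we may cancel $E(\eta_1)E(\eta_2)$. Replacing $\Phi$ by $\Phi/c'$ gives \eqref{e:normal}. \qed

\section{Proof of the main theorem in the exceptional case}

Let $k=0$ and $\psi=\tau$. The second factor of $c_0$ now vanishes for every $\gc$, so we must start from a function of integral zero. Let $\varpi_\ga$ be a uniformizer at $\ga$, and replace $\varphi_2^0$ by
\[ (1-\Nm\ga\cdot\varpi_\ga)\,\varphi_2^0 . \]
The new function $\varphi^0$ has integral zero. Its component at $\ga$ is a combination of the characteristic functions of $\OO_\ga\oplus\OO_\ga$ and $\OO_\ga\oplus\varpi_\ga\OO_\ga$. So it satisfies the hypothesis of Lemma~\ref{l:rho} for $K^p=K_1(\gn\ga)$.

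Choose any prime $\gc\nmid\gn\ga p$ and take $\delta=1-\pi$. This sends the functions of integral zero into $\cS$, and the corresponding constant is $c_0=1-q^{-2}\ne0$. Hence $\Psi$ extends to the functions of integral zero, and \eqref{e:equiv} holds for them.

The arguments of Section~\ref{s:normal} now apply with one change. In Lemma~\ref{l:DR}, the Euler product for $\varphi_2$ acquires the factor
\[ 1-\Nm\ga\,\eta_2(\ga)^{-1}=1-\psi\chi(\ga). \]
This is the extra factor in Theorem~\ref{t:main}. \qed

\end{document}
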